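# Linear Specific Heat of Quantum Elastic Systems Pinned by Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equilibrium specific heat $C_v$ of a one-component quantum elastic lattice in a periodic random potential, in any dimension $d\ge2$, without any variational or semiclassical approximation. Mean field theory predicts that the term linear in $T$ cancels, leaving $C_v\propto(T/\hbar)^3$. We prove that this cancellation does not occur in the model itself. For Gaussian disorder of any strength, the average of $C_v$ over a temperature window of fixed ratio is at least $\gamma T$, with $\gamma>0$ independent of $\hbar$, down to $T=e^{-1/\hbar}$. For sufficiently broad distributions of the pinning amplitude, a lower bound $T^{1+o(1)}$ holds as $T\to0$ at every fixed $\hbar$. The excitations responsible are two-level systems, whose existence we derive from the Hamiltonian.

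## I. Introduction

Many glasses have a specific heat which is linear in temperature below about one kelvin [1]. The usual explanation postulates two-level systems with a nonzero density at zero energy [2]. Deriving this postulate from a Hamiltonian is difficult for two reasons. Tunnelling splits degenerate levels, and interactions can deplete the low energy excitations, as they do in the Coulomb gap [3].

Elastic systems pinned by impurities, such as charge density waves and vortex lattices [4], offer a simple setting in which to test the postulate. Schehr, Giamarchi and Le Doussal [5] computed their specific heat by the replica Gaussian variational method, expanding in $\hbar$ at fixed $\hbar/T$. They found that the linear term cancels in the first two orders, so that $C_v\propto(T/\hbar)^3$ for $d\ge2$, and asked whether this law survives away from mean field. Schehr [6] then obtained the cancellation from the mean field equations without expanding in $\hbar$. The same law appears in other mean field glasses [6,7].

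Beyond mean field, the $\omega^4$ density of harmonic modes proposed by Gurarie and Chalker [8] would give an even smaller specific heat. On the other hand, linear terms have been found in fully connected models of anharmonic oscillators, with an approximate treatment of quantum fluctuations [9]. Two-level systems bound to strong impurities are also familiar from the local theory of density waves [10]. To our knowledge, none of these approaches controls tunnelling and elastic interactions together in an infinite medium of dimension $d\ge2$.

Here we do so for a one-component displacement field. We prove that in the thermodynamic limit

$$\int_{T/K}^{T}C_v(t)\,dt\ \ge\ \gamma\,T^2 .\tag{1}$$

For Gaussian disorder, $K$ and $\gamma>0$ are independent of $\hbar$ and $T$ in the range $e^{-1/\hbar}\le T\le1$, in natural units. This range contains the semiclassical regime of Ref. [5]. For broad amplitude distributions, (1) holds with $\gamma=T^{o(1)}$ as $T\to0$ at every fixed $\hbar$. The limit $T\to0$ at fixed $\hbar$ with Gaussian disorder is not settled here.

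In Sec. II we define the model and attach an integer well label to strongly pinned sites. In Sec. III we derive sum rules for the jumps of these labels. In Sec. IV we use them to show that a finite fraction of the labels can jump alone, which is the central step. Section V gives the general bound, Eq. (27). The tunnelling estimate and a comparison inequality are proved in Appendices A and B.

## II. Specific heat and well labels

### A. Model

Let $\Lambda\subset\mathbb Z^d$ be a cube of $\Omega$ sites, with $d\ge2$. Each site carries a displacement $u_x\in\mathbb R$, and $u=0$ outside $\Lambda$. We set the mass, the elastic constant, the period of the pinning potential and $k_B$ equal to one. The Hamiltonian is

$$H=-\frac{\hbar^2}{2}\sum_x\frac{\partial^2}{\partial u_x^2}+\frac12\,u\cdot Lu+\sum_xV_x(u_x-\theta_x),\qquad (Lu)_x=\sum_{y\sim x}(u_x-u_y).\tag{2}$$

There is no confining term. The phases $\theta_x$ are independent and uniform on $[0,1)$. The potentials are independent, identically distributed, independent of the phases, and of the form

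$$V_x(t)=-W_x\cos2\pi t+r_x(t),\tag{3}$$

with $W_x\ge0$ and $r_x$ a $C^2$ function of period one. The single cosine model has $r_x=0$. The specific heat is $C_v=\Omega^{-1}\overline{\partial_T\langle H\rangle}$, where the bar denotes the disorder average.

We call a site *deep* at level $w$ if $W_x\ge w$ and $|r_x|,|r_x''|\le W_x/100$ everywhere. Let $p(w)$ be the probability of this event. Our only assumption is that, for some $b$,

$$p(w)\ge e^{-bw^2}\qquad(w\ge1).\tag{4}$$

This covers Gaussian disorder with any smooth correlator $R(u)=\sum_{j\ge1}\Delta_j\cos2\pi ju$ having $\Delta_1>0$, which is the one-component lattice version of the model of Ref. [5]. Indeed, let $W_x$ and $\theta_x$ be the amplitude and phase of the first harmonic. By stationarity $r_x$ is independent of both, and $\mathrm{Prob}(W_x\ge w)=e^{-w^2/2\Delta_1}$.

Throughout, $0<T\le1$ and $\hbar\le\hbar_0$, with $\hbar_0$ arbitrary. The letters $c$ and $C$, with or without indices, denote positive constants which depend only on $d$, $b$ and $\hbar_0$.

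### B. A single strong impurity

Suppose first that $u_x$ sits exactly at a minimum $\theta_x+k$, $k\in\mathbb Z$, and that its neighbours are frozen with mean value $u_0$. The elastic energy is $d(\theta_x+k-u_0)^2$ plus a constant. The gap between the two best values of $k$ is then uniform on $[0,d]$, and the site contributes $\pi^2T/6d$ to the heat capacity at low $T$.

In the real system the neighbours are not frozen. Since $L$ has no gap, a jump of $u_x$ may set off a rearrangement of unbounded size. If this always happened at low energy, the entropy per site could be much smaller than $T$. Most of the work below serves to exclude this possibility.

### C. Many impurities: reduction to well labels

Fix a level $w\ge1$ and an integer $\ell\ge8$, both to be chosen later, and write $p=p(w)$. Tile $\Lambda$ by cubes of side $\ell$, ignoring any remainder. Let $D$ be the union of the cubes whose sites are all deep, and let $n=|D|$. With probability tending to one as $\Omega\to\infty$, we have $n\ge\frac12p^{\ell^d}\Omega$. We fix potentials $V_x$ with this property. The symbols $\mathbb E$ and $\mathbb P$ refer to the phases only.

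Let $H_D$ be obtained from $H$ by inserting hard walls which keep $u_x-\theta_x$ within $1/6$ of an integer, for every $x\in D$. We show in Appendix A that for $w\ge C$ the two free energies satisfy

$$0\le\mathcal F_D-\mathcal F\le n\varepsilon,\qquad \varepsilon=C\exp\left[-c\min\left(\sqrt w/\hbar,\ w/T\right)\right],\tag{5}$$

for all values of the phases. This is the only estimate of tunnelling that we need. Outside $D$ the Hamiltonian is unchanged.

With the walls in place, the well labels $k\in\mathbb Z^D$ are conserved. For $x\in D$, set $v_x=V_x$ on $(-1/6,1/6)$ and $v_x=+\infty$ elsewhere. Note that $v_x''\ge w$ on this interval. For $x\notin D$, set $v_x=V_x$. Given $U\in\mathbb R^\Lambda$, let $F(U)$ be the free energy at temperature $T$ with site potentials $v_x(u_x-U_x)$, and let $m(U)=\langle u\rangle$ be the mean displacement. Vectors on $D$ are extended by zero. The labels have the Gibbs distribution

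$$P_T(k)=e^{-[F(\theta+k)-\mathcal F_D]/T}.\tag{6}$$

After the change of variables $u=U+t$, the vector $U$ enters only through $\frac12U\cdot LU+t\cdot LU$. By the path integral, $F-\frac12U\cdot LU$ is $-T$ times the logarithm of the Laplace transform of a measure with Gaussian tails. Hence $F$ is real analytic, and

$$\nabla F=Lm,\qquad \mathrm{Hess}\,F\le L,\qquad |m_x-U_x|<\tfrac16\quad(x\in D),\tag{7}$$

the last bound being due to the walls. Also, $F(\theta+k)$ grows quadratically in $k$.

We shall need one geometric estimate. Let $e_x$ be the unit vector at $x$, with $e_x=0$ outside $\Lambda$. The effective resistance $\mathcal R(x,y)=(e_x-e_y)\cdot L^{-1}(e_x-e_y)$ is at most that of $\mathbb Z^d$. It is therefore at most $1$ for neighbours, at most $C$ for $d\ge3$, and at most $C\ln(2+|x-y|)$ for $d=2$ [11].

Follow a path through adjacent cubes which visits every cube of the tiling once, and list the sites of each deep cube along a similar path. This orders $D$ as $x_1,\dots,x_n$. Let $x_0$ be a site outside $\Lambda$ adjacent to the first cube of the tiling. Consecutive sites are neighbours, except at $n/\ell^d$ steps whose mean length is at most $C\ell p^{-\ell^d}$. Concavity of the logarithm gives

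$$\sum_{i=1}^n\mathcal R(x_i,x_{i-1})\le C_0\lambda n,\qquad \lambda=\begin{cases}1,&d\ge3,\\ \ln(e/p),&d=2.\end{cases}\tag{8}$$

By (4), $\lambda\le Cw^2$.

## III. Shocks of the optimal configuration

We call $U$ *optimal* if $F(U)<F(U+k)$ for all nonzero $k\in\mathbb Z^D$, and we write $F_*(\theta)=\min_kF(\theta+k)$. As the phases vary, the optimal configuration undergoes jumps, known as shocks or static avalanches [12]. In this section and the next, $T$ is fixed.

### A. Comparison inequalities

Let $j\in\{0,1\}$. Suppose that $U$ and $U'$ agree outside $D$ and that $U'\le U+j$ on $D$. We show in Appendix B that at every $x\in D$ where $U'_x=U_x+j$,

$$\partial_xF(U')-\partial_xF(U)\ \ge\ w\,[m_x(U)+j-m_x(U')]\ \ge\ 0.\tag{9}$$

We use two consequences of (9). First, let $a$ be the indicator function of a set $A\subset D$, and put

$$\mu=m(U+a)-m(U),\qquad \delta=L\mu=\nabla F(U+a)-\nabla F(U).$$

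Apply (9) to $U$ and $U+a$, with $j=1$ for $x\in A$, and with $j=0$ and the roles exchanged for $x\in D\setminus A$. This gives

$$\delta_x\ge0\ \text{ on }A,\qquad \delta_x\le0\ \text{ on }D\setminus A,\qquad |\mu_x-a_x|\le|\delta_x|/w\ \text{ on }D.\tag{10}$$

Second, let $U$ and $U'$ be any two vectors which agree outside $D$, and let $z=(U'-U-j)_+$. For $0\le s\le1$, the difference between $U'-z+sz$ and $U+sz$ is at most $j$, with equality on the support of $z$. Multiplying (9) by $z_x$, summing over $x$ and integrating over $s$, we obtain

$$F(U+z)+F(U'-z)\le F(U)+F(U').\tag{11}$$

Inequalities of this type, and their use to order minimizers, are standard in submodular optimization [13].

### B. The cycle of one phase

Fix $x\in D$ and all phases except $\theta_x$, and let $\theta_x$ go once around the circle. Only finitely many labels compete. No two of the analytic functions $F(\theta+k)$ coincide, since $F$ would otherwise be periodic in a direction in which it grows. For almost every choice of the other phases, there is thus an optimal configuration at all but finitely many $\theta_x$.

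Let $U$ and $U'$ be two optimal configurations of this cycle, with $U_x<U'_x$. Then

$$U\le U'\le U+1.\tag{12}$$

Indeed, $(U-U')_+$ is an integer vector, so (11) with $j=0$ and the roles exchanged contradicts optimality unless this vector vanishes. Next take $z=(U'-U-1)_+$. If $z_x=0$, then $z$ is an integer vector, and it vanishes for the same reason. If $z_x>0$, then $z'=\min(U'-U,1)$ is a nonzero integer vector. The left side of (11) equals $F(U'-z')+F(U+z')$, which again contradicts optimality.

It follows from (12) that the optimal $U_x$ sweeps an interval $(s,s+1)$. On the way there are $J_x\ge0$ *forward shocks*. They raise by one the labels in disjoint nonempty sets $A_1,\dots,A_{J_x}\subset D\setminus\{x\}$. The cycle closes with one *backward shock*, which lowers by one all coordinates in

$$A_0=\{x\}\cup A_1\cup\dots\cup A_{J_x}.\tag{13}$$

When $J_x=0$, the label at $x$ jumps while all other labels stay fixed. Our aim is to show that this is frequent.

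### C. Sum rules

Locally, $F_*$ is the minimum of finitely many analytic functions. Up to a set of lower dimension, the shocks therefore occur on finitely many analytic hypersurfaces of the torus of phases, each separating two optimal configurations $U$ and $U'$ [14]. The vector $\delta=L[m(U')-m(U)]$ is normal to the hypersurface, and it is nonzero by (7). We define the shock measure by $d\nu=d(\text{area})/|\delta|$. We write $\nu[X]$ for the integral of $X$, and $\nu[X;\cdots]$ for its integral over an event.

We discard the shocks for which $\delta$ vanishes on all of $D$. Almost every remaining shock is crossed by one of the cycles of Sec. III B. It thus has the form $U'=U+a$, with $a$ the indicator of a nonempty set $A$, and (10) applies.

The projection of a hypersurface along the $\theta_x$ axis has Jacobian $|\delta_x|/|\delta|$. Counting intersections with lines parallel to this axis gives the first sum rule. For every $x\in D$ and every function $\phi\ge0$ of sets,

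$$\nu\big[\,|\delta_x|\,\phi(A)\big]=\mathbb E\sum_{i=0}^{J_x}\phi(A_i).\tag{14}$$

In particular, $\nu[\delta_x;x\in A]=1$ and $\mathbb EJ_x-1=-\nu[\delta_x]$.

The second sum rule is a form of the statistical tilt symmetry [15], whose use for the moments of shocks is well known [12]. As a distribution, the Hessian of $F_*$ has a regular part $\mathrm{Hess}\,F\le L$ and a singular part $-\delta\otimes\delta\,d\nu$. Its integral over the torus vanishes. Discarded shocks only remove a nonnegative matrix, so

$$\nu[\delta\otimes\delta]\le L,\qquad\text{or equivalently}\qquad \nu[\mu\otimes\mu]\le L^{-1}.\tag{15}$$

At most $2dn/\ell$ bonds leave $D$. Moreover, for $x,y\in D\cup\{x_0\}$, (7) shows that $a_x\ne a_y$ implies $|\mu_x-\mu_y|>1/3$. Finally, every nonempty $A$ separates some pair $x_{i-1},x_i$. These three facts, together with (15) and (8), give

$$\nu\Big[\Big(\sum_{x\in D}\delta_x\Big)^2\Big]\le\frac{2dn}{\ell},\qquad \nu[a_x\ne a_y]\le9\,\mathcal R(x,y),\qquad \nu[1]\le9C_0\lambda n.\tag{16}$$

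## IV. Density of two-level systems

### A. Mean number of forward shocks

A quadratic bound such as (15) allows a single cycle to trigger very many remote shocks, each weakly coupled to $x$. The signs in (10) rule this out. By (14), (16) and the Cauchy–Schwarz inequality,

$$\sum_{x\in D}\nu\big[|\delta_x|\big]=2n-\nu\Big[\sum_{x\in D}\delta_x\Big]\le n\Big(2+C\sqrt{\lambda/\ell}\Big).\tag{17}$$

Let $D^\circ$ be the set of sites of $D$ whose neighbours all lie in their own cube. For such a site, the error made by treating the wells as rigid is

$$\rho_x=\nu\big[\,|\delta_x-(La)_x|\,\big].$$

Since $\delta-La=L(\mu-a)$, the last bound in (10), together with (17) and $\lambda\le Cw^2$, gives

$$\sum_{x\in D^\circ}\rho_x\le\frac{4d}{w}\sum_{x\in D}\nu\big[|\delta_x|\big]\le Cn\,\eta,\qquad \eta=\frac1w+\frac1{\sqrt\ell}.\tag{18}$$

The sum of $(La)_x$ over $D^\circ$ reduces to a sum of $a_x-a_y$ over the bonds leaving $D^\circ$. There are at most $2dn/\ell$ such bonds, and both ends of each lie in $D$. By (16), each contributes at most $9$ to the integral. Therefore

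$$\sum_{x\in D^\circ}(\mathbb EJ_x-1)\le\sum_{x\in D^\circ}\rho_x+\frac{18dn}{\ell}\le Cn\,\eta.\tag{19}$$

### B. Isolated jumps in $d\ge2$

If $J_x=0$ were rare, (19) would force $J_x=1$ in nearly every cycle. By (13), removing a boundary site from a shock would then produce another shock. We could peel a shock until one of its sites became isolated, and an isolated site cannot be removed in this way. The weights $|(La)_z|$ below are the rates of the voter model [16], and the argument expresses the irreversibility of that model. We now make it quantitative.

For $z\in D^\circ$, let $\chi_z=\mathbb P(J_z\ne1)+2\rho_z$. Let $\mathcal A$ be any family of sets which contain $z$ and omit at least one of its neighbours. On this family $(La)_z\ge1$, so (14) for the cycle of $z$ gives

$$\nu[A\in\mathcal A]\le\rho_z+\mathbb P(A_0\in\mathcal A).$$

If $J_z=1$, then $A_0=A_1\cup\{z\}$. Applying (14) again, now to the forward shocks, and replacing $\delta_z$ by $(La)_z$ once more, we find

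$$\nu[A\in\mathcal A]\le\chi_z+\nu\big[\,|(La)_z|\,;\ z\notin A,\ A\cup\{z\}\in\mathcal A\,\big].\tag{20}$$

In the last term, $|(La)_z|$ is the number of neighbours of $z$ in $A$.

Let $Q\subset D^\circ$ be a cube of $3^d$ sites with centre $y$, and define

$$\chi_Q=\sum_{z\in Q}\chi_z,\qquad \nu_j=\nu\big[y\in A,\ |A\cap Q|=j\big].$$

For $j=1$ we use (20) with $z=y$. The last term vanishes, so $\nu_1\le\chi_Q$.

For $2\le j<3^d$, the set $Q\setminus\{y\}$ meets both $A$ and its complement. This set is connected because $d\ge2$. It therefore contains a site $z\in A$ with a neighbour outside $A$. Summing (20) over the possible sites $z$ gives

$$\nu_j\le\chi_Q+2d\,3^d\,\nu_{j-1}.$$

Hence $\nu_j\le C\chi_Q$ for all $j<3^d$. Since $(La)_y=0$ when $Q\subset A$,

$$1=\nu[\delta_y;y\in A]\le\rho_y+2d\sum_{j<3^d}\nu_j\le C\chi_Q.\tag{21}$$

There are $(1-4/\ell)^dn\ge2^{-d}n$ cubes $Q$, and each site belongs to at most $3^d$ of them. Thus (21) implies $\sum_{z\in D^\circ}\chi_z\ge cn$. For any nonnegative integer variable $J$,

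$$\mathbb P(J\ne1)\le2\,\mathbb P(J=0)+\mathbb E(J-1).$$

Together with (18) and (19), this gives $2\sum_z\mathbb P(J_z=0)\ge(c-C\eta)n$. We now fix $\ell$ to be a large constant and require $w\ge C$. Then

$$\sum_{x\in D}\mathbb P(J_x=0)\ge c_1n.\tag{22}$$

### C. Entropy of the labels

For the optimal $U$, let $E_x=F(U+e_x)-F(U)$ be the cost of raising one label. In a cycle with $J_x=0$, this cost vanishes at the left end $U_x=s$ of the interval. By (7), it increases with slope at most $2d$. Therefore

$$\mathbb P(E_x\le T)\ge\frac{T}{2d}\,\mathbb P(J_x=0).$$

With (22), this is the nonzero density at zero energy postulated in Ref. [2].

These excitations can be combined. By (9) with $j=0$, $\partial_xF$ decreases when other coordinates in $D$ increase. Raising several labels thus costs at most the sum of their individual costs. Let $\mathcal S[P]$ denote the Shannon entropy of a distribution $P$. Then

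$$\mathcal S[P_T]\ge-\ln\max_kP_T(k)=\ln\sum_ke^{-[F(\theta+k)-F_*]/T}\ge\sum_{x\in D}\ln\big(1+e^{-E_x/T}\big).$$

Averaging over the phases gives

$$\mathbb E\,\mathcal S[P_T]\ge c_2\,nT.\tag{23}$$

## V. Specific heat

### A. The energy needed to produce entropy

The entropy in (23) might have been acquired at temperatures far below $T$. To exclude this, we bound the cost of an arbitrary distribution of labels. Let $P(k)$ be a positive distribution with Gaussian tails, which may depend on $\theta$. We claim that, whatever the temperature at which $F$ is evaluated,

$$\mathbb E\sum_kP(k)\,[F(\theta+k)-F_*(\theta)]\ \ge\ \frac{(\mathbb E\,\mathcal S[P])^2}{B},\qquad B=6\pi^2C_0\lambda n.\tag{24}$$

The proof combines the tilt symmetry with the random perturbation bounds on entropy of Ref. [17].

Put $q_i=k_{x_i}-k_{x_{i-1}}$ and $g_i=m_{x_i}-m_{x_{i-1}}$, with $k_{x_0}=m_{x_0}=0$. The $q_i$ determine $k$. By (7), if $q_i$ is larger by one in one configuration than in another, then $g_i$ is larger by at least $1/3$.

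Let $\xi_1,\dots,\xi_n$ be independent logistic variables, independent of $\theta$. They have mean zero and variance $\pi^2/3$. The integral of $\xi_i$ over an upper tail of probability $\alpha$ is the binary entropy $h(\alpha)=-\alpha\ln\alpha-(1-\alpha)\ln(1-\alpha)$. We sample from $P$ by generating $q_1,q_2,\dots$ in turn, taking $q_i$ to be the nondecreasing function of $\xi_i$ which has the required conditional distribution.

Given $q_1,\dots,q_i$, the later variables are independent of $\xi_i$. At fixed $\theta$ and $q_{<i}$, the conditional mean of $g_i$ is therefore a step function of $\xi_i$, with steps of height at least $1/3$. Hence

$$\mathbb E_\xi[\xi_ig_i\mid q_{<i}]\ge\frac13\sum_{j\in\mathbb Z}h\big(P(q_i\ge j\mid q_{<i})\big).$$

The events $q_i\ge j$ determine $q_i$, so the sum is at least the conditional entropy of $q_i$. The chain rule gives $\mathbb E_\xi\sum_i\xi_ig_i\ge\mathcal S[P]/3$.

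Now set $f=\tau\sum_i\xi_i(e_{x_i}-e_{x_{i-1}})$ with $\tau>0$. By (7),

$$F_*(\theta-L^{-1}f)\le F(\theta+k)-f\cdot m(\theta+k)+\tfrac12f\cdot L^{-1}f.$$

Since $f$ is independent of the uniform phases, the left side has average $\mathbb EF_*$. Using (8), the left side of (24) is therefore at least

$$\frac{\tau}{3}\,\mathbb E\,\mathcal S[P]-\frac{\pi^2\tau^2}{6}\,C_0\lambda n.$$

Optimizing over $\tau$ proves (24).

As a first application, take $P=P_T$. Since $\mathcal F_D\le F_*$, the left side of (24) is at most $T\,\mathbb E\,\mathcal S[P_T]$. Thus, at fixed $w$, the entropy of the labels is of exact order $T$:

$$c_2\,nT\le\mathbb E\,\mathcal S[P_T]\le6\pi^2C_0\lambda\,nT.\tag{25}$$

### B. General bound

Let $\mathcal E(T)$ and $\mathcal E_D(T)$ be the internal energies of $H$ and $H_D$. Take $T_1<T_2$, and consider the relative entropy of the Gibbs state of $H_D$ at $T_2$ with respect to that at $T_1$. It equals $[\mathcal E_D(T_2)-\mathcal E_D(T_1)]/T_1$ minus the increase of entropy, which is nonnegative. Both states are block diagonal in $k$, so it is at least the relative entropy of the label distributions. Therefore

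$$\mathcal E_D(T_2)-\mathcal E_D(T_1)\ge T_1\sum_kP_{T_2}(k)\ln\frac{P_{T_2}(k)}{P_{T_1}(k)}.$$

Write $\sigma=\mathbb E\,\mathcal S[P_{T_2}]$. Insert (6), use $\mathcal F_D\le F_*$, and apply (24) with $P=P_{T_2}$ and with $F$ evaluated at $T_1$. The average of the right side is then at least $\sigma^2/B-T_1\sigma$.

We choose $T_2=T/2$ and $T_1=2T/K$, with $K=8B/(c_2n)=C_2\lambda$. Note that $K\ge8$ by (25). By (23), $\sigma\ge c_2nT/2=2BT_1$. Hence

$$\mathbb E\big[\mathcal E_D(T/2)-\mathcal E_D(2T/K)\big]\ge\frac{\sigma^2}{2B}\ge\frac{c\,nT^2}{\lambda}.\tag{26}$$

It remains to remove the walls. With $\beta=1/T$, the function $\beta\mathcal F$ is concave in $\beta$ and has derivative $\mathcal E$, and the same holds for $H_D$. Compare their difference quotients on the intervals $[\beta,2\beta]$ and $[K\beta/2,K\beta]$. The error $\varepsilon$ in (5) does not increase as the temperature is lowered, so

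$$\mathcal E(T)\ge\mathcal E_D(T/2)-2n\varepsilon,\qquad \mathcal E(T/K)\le\mathcal E_D(2T/K)+n\varepsilon.$$

Take $w=w_T=C_1[1+\hbar^2\ln^2(1/T)]$. For large $C_1$, (5) gives $\varepsilon\le Ce^{-c\sqrt w}\,T^2$. Since $\lambda\le Cw^2$, a further increase of $C_1$ makes $3n\varepsilon$ smaller than half the last member of (26).

Finally we average over the potentials. We use $1/\lambda\ge p$, the bound $n\ge\frac12p^{\ell^d}\Omega$, and the positivity of the heat capacity in the samples where that bound fails. With $\kappa=\ell^d+1$, we have proved the following.

> **Main result.** Let $d\ge2$ and $\hbar\le\hbar_0$, and assume (4). There are positive constants $c,C_1,C_2,\kappa$, depending only on $d$, $b$ and $\hbar_0$, such that for every $0<T\le1$ the specific heat of the Hamiltonian (2) satisfies
> $$\liminf_{\Omega\to\infty}\int_{T/K}^{T}C_v(t)\,dt\ \ge\ c\,p(w_T)^{\kappa}\,T^2,\qquad w_T=C_1\big[1+\hbar^2\ln^2(1/T)\big].\tag{27}$$
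> Here $K=C_2$ for $d\ge3$, and $K=C_2\ln[e/p(w_T)]$ for $d=2$.

This is (1) with $\gamma=c\,p(w_T)^\kappa$. It also implies that the entropy per site is at least $\gamma T$.

### C. Gaussian and broad disorder

For Gaussian disorder of any strength, (4) gives

$$\gamma\ge c\,\exp\big[-C\hbar^4\ln^4(1/T)\big].\tag{28}$$

For $T\ge e^{-1/\hbar}$ the level $w_T$ is bounded, so $\gamma$ and $K$ can be taken constant in every dimension $d\ge2$. In the variables of Ref. [5], the lower bound $\gamma T=\gamma\hbar\,(T/\hbar)$ is of first order in $\hbar$. This is the order at which the variational calculation finds its nontrivial cancellation.

More precisely, read as an estimate uniform in $T\le\hbar$, the variational result states that $C_v\le A[(T/\hbar)^3+\hbar^2]$ for some constant $A$. This contradicts (27) for $\hbar^2\ll T\ll\hbar^{3/2}$. By (28), a pure cubic law $C_v\le A(T/\hbar)^3$ fails at small $\hbar$ throughout the range

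$$\exp(-c\,\hbar^{-4/3})\le T\le c'\,\hbar^{3/2},$$

where $c'$ depends also on $A$.

If the amplitudes are broadly distributed, the bound remains effective down to $T=0$. Suppose that $p(w)\ge\exp(-bw^\alpha)$ with $\alpha<1/2$. Then at every fixed $\hbar$,

$$\gamma\ge c\,\exp\big[-C\ln^{2\alpha}(1/T)\big]=T^{o(1)}.\tag{29}$$

For a power law tail, $\gamma$ is at least an inverse power of $\ln(1/T)$. In both cases $C_v$ is not $O(T^{1+\epsilon})$ as $T\to0$ for any $\epsilon>0$.

## VI. Conclusion

We have shown that a pinned quantum elastic lattice in $d\ge2$ contains two-level systems, and that elastic interactions do not deplete them at low energy. They give a specific heat at least linear in $T$, in the sense of (27). The cancellation found in Refs. [5,6] is therefore a property of the mean field solution which the one-component model does not share. This does not affect those results in the limit of infinitely many components.

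Several questions remain open. We have bounded the entropy of the labels from both sides, but the total specific heat only from below, and only on average over a window of temperatures. The constant $\gamma$ is very small, because we count only sites lying in cubes of deep impurities. The comparison inequality (9) requires a one-component displacement. Finally, for Gaussian disorder below $\exp(-c\hbar^{-4/3})$, single impurities which tunnel slowly enough become too rare for our argument. One expects the tunnelling of extended droplets [18] to take over there, but we have not proved this.

## Appendix A: Free energy cost of the walls

Walls raise all eigenvalues, so $\mathcal F_D\ge\mathcal F$. For the upper bound in (5) we insert them one site at a time. The method is a finite temperature version of the localization estimates for Schrödinger operators [19].

### 1. Localizing a Gibbs state

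Let $H'$ have walls at some sites, but not at the deep site $x$. Denote its Gibbs state by $\hat\rho$ and its free energy by $\mathcal F'$. For any density matrix,

$$\Phi(\hat\sigma)\equiv\mathrm{Tr}\,\hat\sigma H'+T\,\mathrm{Tr}\,\hat\sigma\ln\hat\sigma\ge\mathcal F'.$$

Let $g$ be a periodic Lipschitz function of $t=u_x-\theta_x$, with $0\le g\le1$. The state $\hat\rho_g=g\hat\rho g/\langle g^2\rangle$ satisfies

$$\Phi(\hat\rho_g)\le\mathcal F'+\frac{\hbar^2\langle g'^2\rangle}{2\langle g^2\rangle}+T\ln\frac1{\langle g^2\rangle}.\tag{A1}$$

To see this, let $\psi(s)=-s\ln s$. The identities $gH'g=\frac12(g^2H'+H'g^2)+\frac12\hbar^2g'^2$ and $H'=\mathcal F'-T\ln\hat\rho$ give

$$\mathrm{Tr}\,g\hat\rho gH'=\mathcal F'\langle g^2\rangle+T\,\mathrm{Tr}\,g\psi(\hat\rho)g+\tfrac12\hbar^2\langle g'^2\rangle.$$

The entropy of $\hat\rho_g$ is $\mathrm{Tr}\,\psi(g\hat\rho g)/\langle g^2\rangle+\ln\langle g^2\rangle$. Since $\psi$ is concave, $\psi(0)=0$ and $g\le1$, Jensen's inequality in an eigenbasis of $g\hat\rho g$ gives $\mathrm{Tr}\,\psi(g\hat\rho g)\ge\mathrm{Tr}\,g\psi(\hat\rho)g$. This proves (A1).

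### 2. Cost of the barrier region

Let $\|t\|$ be the distance from $t$ to the nearest integer, and let $\mathcal F^0$ be the free energy of $H'-V_x$. Apply (A1) to that Hamiltonian with $g(t)=(1-40\|t-s\|)_+$. The average of $\langle g^2\rangle$ over $s\in[0,1)$ is $1/60$. For some $s$, the localized state thus has free energy at most $\mathcal F^0+C$.

Translating $u_x$ by $\tau$ changes the elastic energy by $\tau\langle(Lu)_x\rangle+d\tau^2$. For one of the two choices $\tau=-s$ and $\tau=1-s$, this is at most $d$. The translated state is supported in $\|t\|\le1/40$, where $V_x\le-0.97\,W_x$. Hence

$$\mathcal F'\le\mathcal F^0-0.97\,W_x+C.$$

In the region $\|t\|\ge1/12$ we have $V_x\ge-0.88\,W_x$. For $w\ge C$, every state supported in this region therefore satisfies

$$\Phi(\hat\sigma)\ge\mathcal F^0-0.88\,W_x\ge\mathcal F'+w/20.\tag{A2}$$

### 3. Decay under the barrier

Let $M=\lfloor\sqrt w/(200\hbar)\rfloor$, which is at least one for $w\ge C$. Put $t_j=1/12+j/(24M)$ for $0\le j\le M$, and let $\pi_j$ be the probability in $\hat\rho$ that $\|t\|\ge t_j$. Take $g$ rising linearly from $0$ at $\|t\|=t_j$ to $1$ at $\|t\|=t_{j+1}$. Then (A1) and (A2) give

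$$\frac w{20}\le\frac{(24M\hbar)^2}{2}\,\frac{\pi_j}{\pi_{j+1}}+T\ln\frac1{\pi_{j+1}}.$$

One of the two terms on the right is at least $w/40$. Thus either $\pi_{j+1}\le\pi_j/e$ or $\pi_{j+1}\le e^{-w/40T}$, and so

$$\pi_M\le\max\big(e^{-M},\,e^{-w/40T}\big).$$

Finally, take $g=1$ for $\|t\|\le t_M=1/8$, falling linearly to $0$ at $\|t\|=1/6$. The state $\hat\rho_g$ is an admissible trial state when walls are added at $x$. By (A1), these walls raise the free energy by at most $C\pi_M$. The bound does not depend on the other sites, and summing over $D$ gives (5).

## Appendix B: Proof of the comparison inequality

We use the Holley–Preston theorem [20]. It states that if two positive probability densities on $\mathbb R^N$ satisfy

$$f_1(u\wedge u')\,f_2(u\vee u')\ge f_1(u)\,f_2(u'),$$

where $\wedge$ and $\vee$ are the componentwise minimum and maximum, then every increasing function has at least as large a mean under $f_2$ as under $f_1$.

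For $x\in D$, replace $v_x$ by a $C^2$ function on $\mathbb R$ which agrees with it inside the walls and has a bounded second derivative $v_x''\ge w$. Discretize imaginary time. The action is then a sum of one-variable terms and of convex functions of differences. The differences are between successive times, between neighbours, between a site and the boundary value, and between $u_x$ and $U_x$ for $x\in D$. Any convex function $\phi$ obeys

$$\phi(s\wedge s'-t\wedge t')+\phi(s\vee s'-t\vee t')\le\phi(s-t)+\phi(s'-t').$$

The theorem therefore shows that the path distribution increases with the boundary value and with each $U_x$, $x\in D$.

Let $u$ and $u'$ be the paths for $U$ and $U'$. The field $u+j$ has boundary value $j\ge0$ and wells at $U+j\ge U'$ on $D$. Outside $D$ it has the same potentials as $u'$, by periodicity. Hence $u+j$ stochastically dominates $u'$, which gives the second inequality in (9).

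If $U'_x=U_x+j$, it follows that $t=u_x-U_x$ dominates $t'=u'_x-U'_x$. Now $\partial_xF=-\langle v_x'(t)\rangle$, and $v_x'(t)-wt$ is increasing. Therefore

$$\partial_xF(U')-\partial_xF(U)\ge w\big(\langle t\rangle-\langle t'\rangle\big),$$

which is the first inequality in (9).

We then let the time step go to zero, and afterwards let the smooth walls increase to the hard ones. At each stage the concave differentiable functions $F-\frac12U\cdot LU$ converge pointwise to a differentiable limit, so their gradients converge. Since $m=L^{-1}\nabla F$, every term in (9) passes to the limit.
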